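\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Proof{\noindent{\bf Proof.}~}
\def\qed{\hfill$\Box$\medskip}
\def\mypar#1{\vspace*{.1in}\noindent{\bf {#1}:}}
\def\T{T_\Sigma}
\def\nz{\bar 0}

\begin{document}

\title{A Myhill--Nerode Theorem for Streaming Tree Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transductions definable in monadic second-order logic (MSO) are captured by many kinds of machines, among them the streaming tree transducers of Alur and D'Antoni. We characterize the MSO-definable functions from trees to strings by a condition that mentions no machine. Cut the input into a subtree and its context. The condition is that the two sides, after exchanging a bounded number of bits, can write the output as a bounded concatenation of strings, each supplied by one side. The two sides need not be computable, and their choices at different cuts need not be related. We prove that every such function is nevertheless MSO-definable. For word inputs this gives a Myhill--Nerode theorem for the regular string functions that refers only to inputs and outputs, whereas the known theorem requires the origin of each output letter as extra data.
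\end{abstract}

\section{Introduction}

MSO-definable transductions are the accepted counterpart of regular languages for functions on words and trees. They are computed by two-way transducers, by finite-copying tree transducers, and by streaming string and tree transducers \cite{EH01,EM99,AC10,AD17}. For regular languages, the Myhill--Nerode theorem explains why so many models agree: a language is regular when a bounded amount of information crosses each cut of the input. For transductions, an explanation of this kind has been available only when each output letter comes labeled with the input position that produced it \cite{Boj14}.

In this paper we give one without such labels. A streaming tree transducer \cite{AD17} summarizes a subtree by a state and a few chunks of output, which it later moves around but never reads. We keep only this feature. A {\em protocol\/} for a function $F$ lets a subtree $s$ and a context $c$ send each other a signal from a finite set. Each side then supplies a bounded number of strings, and their interleaving must be $F(c[s])$. Our main result is that
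\begin{quote}
{\em a function from trees to strings has a protocol if and only if it is MSO-definable.}
\end{quote}
The condition has three notable properties. (1)~{\em It is semantic:} it concerns only the table of values $F(c[s])$. (2)~{\em It is non-uniform:} signals and strings are arbitrary functions of each side's input. (3)~{\em It has no update rule:} nothing relates the strings supplied for a tree to those supplied for its children. Protocols of this kind were proposed for word inputs by Yaghoubi, Boja\'nczyk, Lopez and Stefa\'nski \cite{YBLS26}. To our knowledge, the word case of our theorem is the conjecture made there for string outputs.

To build a transducer from a protocol, we must overcome three obstacles. The signals may describe non-regular properties. An output letter may change hands many times as the cut moves towards the root. Finally, inside a periodic stretch of the output it makes no sense to ask who supplied a given letter.

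We first use edit distance to make the signal of a context behave well. A linear-algebra argument then shows that the aperiodic interior of a string supplied by a subtree stays in place at all other cuts. This lets us summarize every tree by boundedly many strings, obtained from the summaries of its children by one of finitely many updates. A Zariski closure argument hands the choice of update to a finite automaton. The updates may subtract from the lengths of periodic stretches, and a potential function removes the subtractions.

Throughout, the output is a string, which may be a stream of tags. We do not treat the nesting edges of a tree-structured output. Section~5 returns to this point, and compares our result with earlier work.

\section{Protocol Model}

\subsection{Preliminaries}

\mypar{Trees and Parts}
Let $\T$ be the set of trees over a finite ranked alphabet $\Sigma$, and let $\Gamma$ be a finite output alphabet. Words are trees in which every inner node is unary. Nested words can be encoded as binary trees as in \cite{AD17}. A {\em context\/} $c$ is a tree with one hole, $c[s]$ is the result of filling the hole with $s$, and $\Box$ is the context that consists of the hole alone.

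Each node of a tree splits it into a subtree and a context. We call these {\em parts\/}, and each is the {\em complement\/} of the other. Two parts of a tree are {\em disjoint\/} if they share no node.

\mypar{Transducers}
A {\em top-down tree-to-string transducer with look-ahead\/} has finitely many states and a deterministic bottom-up automaton. Each state $q$ denotes a function from trees to strings. The value $q(a(s_1,\ldots,s_r))$ is a concatenation of letters and calls $q'(s_j)$, determined by $q$, by $a$, and by the states of the automaton on $s_1,\ldots,s_r$. The output is a fixed concatenation of calls on the input. The transducer is {\em finite-copying\/} if the number of calls on any one node is bounded.

We use two known facts. A function $\T\to\Gamma^*$ is MSO-definable iff a finite-copying transducer computes it \cite{EM99}; the translation into MSO names each output letter by the node that produces it. MSO-definable transductions are closed under composition \cite{Cou94}. By \cite{AD17}, the MSO-definable functions with string output are also those of streaming tree-to-string transducers.

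\subsection{Protocol Definition}

A {\em protocol\/} for $F:\T\to\Gamma^*$ consists of a number $d$; a map $\sigma$ on trees and a map $\tau$ on contexts, with disjoint finite ranges; and strings $\alpha_i(s,\tau(c))$ and $\beta_i(c,\sigma(s))$ such that, for all $c$ and $s$,
\[
F(c[s])\;=\;\beta_0\,\alpha_1\,\beta_1\cdots\alpha_d\,\beta_d .
\]
Here $\alpha_i$ depends only on $s$ and $\tau(c)$, and $\beta_i$ depends only on $c$ and $\sigma(s)$. All these maps are arbitrary.

We call $\sigma(s)$ and $\tau(c)$ {\em signals\/}. The $\alpha_i$ are the {\em pieces\/} of $s$, and the $\beta_i$ are the pieces of $c$. Thus the pieces of a part are determined by that part and the signal of its complement. We regard each piece both as a string and as an interval of positions of the output. A quantity is {\em bounded\/} if it has a bound independent of the input tree.

A longer dialogue would add nothing. Suppose the two sides exchange boundedly many bits and strings. A string is formed by boundedly many concatenations from strings chosen by the sender and strings received, and received strings cannot be inspected. The strategy of a side gives its next bit, or the shape of its next concatenation, as a function of the dialogue so far. There are finitely many strategies, so they can serve as signals. The two strategies determine how the output is interleaved from the strings chosen by the two sides.

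\begin{proposition}[From Transducers to Protocols]\label{prop:easy}
Every MSO-definable function $F:\T\to\Gamma^*$ has a protocol.
\end{proposition}
\Proof
Take a finite-copying transducer for $F$. Let $\sigma(s)$ be the look-ahead state of $s$. Let $\tau(c)$ list, for each look-ahead state of a tree placed in the hole, the sequence of states called on the hole. The pieces of $s$ are the values of these calls, padded with empty strings. The pieces of $c$ are the text around them.
\qed

\subsection{Examples}

\mypar{Sorting}
Let $F(w)=p(w)\,q(w)$, where $p$ and $q$ keep the private and the public entries of a list. Then $F(uv)=p(u)\,p(v)\,q(u)\,q(v)$ is a protocol with trivial signals.

\mypar{Subtraction}
The function $a^n\#a^m\mapsto a^{|n-m|}$ has no protocol. For fixed signals, the output length of a protocol is a sum of one term from each side. The table of output lengths therefore has finite rank, and the table $(|n-m|)_{n,m}$ does not.

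\mypar{A Wasteful Protocol}
Consider the identity on words, and let $S$ be any set of numbers. At the cut $uv$, if $|v|\in S$, let $v$ signal its first letter and leave it to $u$ to supply that letter. The signals of this protocol may be undecidable. So the transducer we construct cannot simply follow the given protocol.

\section{Properties of Protocols}

In this section and the next, $F$ is a function that has a protocol.

\subsection{Stable Signals}

\begin{lemma}[Stable Signals]\label{lem:stable}
$F$ has a protocol with the following property. Let $u$ be a subtree of an input, and let $v$ be a part disjoint from $u$. Replacing $v$ by another part with the same signal does not change the signal of the context of $u$.
\end{lemma}
\Proof
Write $c\approx c'$ if the edit distance between $F(c[s])$ and $F(c'[s])$ is bounded as $s$ varies. If $\tau(c)=\tau(c')$, the two outputs differ only in the pieces of $c$ and $c'$, which have finitely many values. So $\approx$ is an equivalence of finite index. We construct a protocol in which the signal of a context is its $\approx$-class.

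Fix a class, and choose contexts $c_1,\ldots,c_n$ in it, one for each value that $\tau$ takes on it. Given $s$, align $F(c_1[s])$ with each $F(c_j[s])$ using boundedly many edits. Delete from $F(c_1[s])$ every position that, for some $j$, is unmatched or is matched into a piece of $c_j$. This deletes boundedly many positions. Cut the rest into boundedly many intervals $\alpha'_1,\ldots,\alpha'_D$ so that each alignment translates each interval into a single piece of $s$.

For each $j$, the pieces $\alpha_i(s,\tau(c_j))$ now consist of $\alpha'_1,\ldots,\alpha'_D$, in this order, and boundedly many further letters. Only finitely many such patterns are possible. The new signal of $s$ records $\sigma(s)$ and the patterns for all classes and all $j$. The new pieces of $s$ are the $\alpha'_k$. A context $c$ knows $\tau(c)$, and so it can supply its old pieces together with the further letters.

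It remains to check the stated property for the new protocol. If $v$ is a context, we use that $c\approx c'$ implies $c[m]\approx c'[m]$ for every context $m$. If $v$ is a subtree, replacing it by a tree $v'$ with the same signal changes only the pieces of $v$ into those of $v'$. These have finitely many values, whatever tree stands in place of $u$. So the old and new contexts of $u$ are $\approx$-equivalent.
\qed

From now on we fix a protocol as in Lemma~\ref{lem:stable}.

\subsection{Groups and Sectors}

Let $\ell_{k,\kappa}(v)$ be the total length of the first $k\ge 0$ pieces of a part $v$ when its complement has signal $\kappa$. A {\em difference\/} is one of the finitely many functions $\ell_{k,\kappa}-\ell_{k',\kappa'}$. In particular, the length of each piece is a difference.

\begin{lemma}[Groups]\label{lem:groups}
The parts with a given signal can be partitioned into finitely many {\em groups\/} $V$ such that:
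\begin{enumerate}
\item along some sequence in $V$, all differences that are not constant on $V$ tend to infinity in absolute value;
\item for each $\kappa$, a piece whose length is constant on $V$ is itself constant on $V$.
\end{enumerate}
\end{lemma}
\Proof
If (1) fails for a set $V$, there is a number $M$ such that every $v\in V$ gives some non-constant difference a value in $[-M,M]$. Split $V$ according to such a difference and its value. If (2) fails, split $V$ according to the value of the piece. Each resulting set has more constant differences or more constant pieces than $V$, so the process terminates.
\qed

A piece of $v$ is {\em fixed\/} if it is constant on the group of $v$, and {\em variable\/} otherwise. The variable pieces of $v$ cut the output into intervals, possibly empty, which we call the {\em sectors\/} of $v$. A sector consists of fixed pieces of $v$ and pieces of the complement.

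Let $v$ vary in its group while its complement, with signal $\kappa$, stays the same. Then each sector remains the same string. Its starting position is a constant plus one of the functions $\ell_{k,\kappa}(v)$. The distance between two distinct sectors is not constant, since it includes the length of a variable piece, which is unbounded by Lemma~\ref{lem:groups}.

\subsection{Pinning}

A {\em $p$-defect\/} of a string $x$ is a position $j>p$ with $x_j\ne x_{j-p}$. A string with $N$ $p$-defects has at most $kN$ $kp$-defects. The next lemma is the heart of the proof. It relates the behavior of the protocol at two different cuts, however far apart they are.

\begin{lemma}[Pinning]\label{lem:pin}
There are numbers $P$ and $C$ with the following property. Let $u$ be a subtree of an input, and let $v$ be a part disjoint from $u$. Let $x$ be a piece of $u$ with at least $2C$ $P$-defects, and let $I$ be the interval from its $C$-th to its $C$-th last $P$-defect. Then $I$ lies in a single sector of $v$. If $v$ is replaced by another member of its group, then $x$ is unchanged, and $I$ lies at the same place in the same sector.
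\end{lemma}
\Proof
For each group $V$, fix a finite set of {\em tests\/} in $V$ on which every non-constant difference is still non-constant. Let $L\ge1$ bound the total length of the pieces of every test.

Call a set of strings {\em sparse\/} if, for some $p$, its members have a bounded number of $p$-defects. A finite union of sparse sets is sparse. An index $i$, a tree signal $\sigma_0$ and a context signal $\tau_0$ determine the set of pieces $\{\alpha_i(s,\tau_0)\mid\sigma(s)=\sigma_0\}$. Let $P$ be a multiple of $(2L)!$ and of a witness $p$ for each of these finitely many sets that is sparse. We take $C$ larger than the number of $P$-defects of any member of these sparse sets, and impose one more lower bound on it below.

Write the input as $m(u,v)$, where $m$ is what remains outside the two parts. Let $V$ be the group of $v$, and let $x$ be the $i$-th piece of $u$. By Lemma~\ref{lem:stable}, the context $m(\cdot,v')$ has the same signal $\tau_0$ for all $v'\in V$. So $x$ does not depend on $v'$. Let $b_j(v')$ be the total length of the pieces of this context that precede the $j$-th piece of $u$. It is the same for all trees with the signal of $u$.

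\smallskip\noindent{\em Step 1: on $V$, the function $b_i$ is a constant plus one of the functions $\ell_{k,\kappa}$.}
By the choice of $C$, the pieces $\alpha_i(u',\tau_0)$ with $\sigma(u')=\sigma(u)$ do not form a sparse set. Classify these trees $u'$ by the signal of the complement of $v$ in $m(u',v)$. On at least one class $U$, with signal $\kappa$ say, the $i$-th pieces are still not sparse.

Encode a string $y$ by the polynomial $[y]=\sum_j e_{y_j}z^j$, where the $e_a$ are the unit vectors of $\mathbb Z^\Gamma$. For $u'\in U$ and $v'\in V$, expand $[F(m(u',v'))]$ once at the cut of $u'$ and once at the cut of $v'$. Comparing the two expansions gives
\begin{equation}\label{eq:two}
\sum_j z^{b_j(v')}A_j(u')-\sum_k z^{\ell_{k,\kappa}(v')}B_k(u')
\;=\;\sum_{h=1}^{2d+2}z^{n_h(u')}R_h(v').
\end{equation}
Here $A_j(u')=z^{|\alpha_1\cdots\alpha_{j-1}|}[\alpha_j]$ encodes the $j$-th piece of $u'$. The polynomials $B_k(u')$ encode the pieces of the complement of $v'$. The right-hand side collects, with signs, the pieces of the context of $u'$ and the pieces of $v'$. Each symbol depends only on the argument shown.

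Take any polynomials $q_{v'}\in\mathbb Z[z]$, finitely many of them nonzero, such that $\sum_{v'}q_{v'}z^{\ell_{k,\kappa}(v')}=0$ for all $k$. Put $Q_j=\sum_{v'}q_{v'}z^{b_j(v')}$. We claim that $Q_i=0$.

By (\ref{eq:two}), $\sum_jQ_jA_j(u')$ is a sum of $2d+2$ shifts of polynomials that do not depend on $u'$. So its number of nonzero coefficients is bounded on $U$. The $A_j(u')$ are supported on disjoint intervals, and hence the same holds for $Q_iA_i(u')$ alone.

Suppose that $Q_i\ne0$, and let $D$ be its degree. Wherever the coefficients of $Q_iA_i(u')$ vanish, each letter of the piece is determined by the $D$ letters before it. After at most $D+|\Gamma|^D$ letters, such a stretch is periodic with period at most $|\Gamma|^D$. So the $i$-th pieces have a bounded number of $(|\Gamma|^D)!$-defects on $U$. This contradicts the choice of $U$, and the claim follows.

By the claim, the function $v'\mapsto z^{b_i(v')}$ is a $\mathbb Q(z)$-linear combination of the functions $v'\mapsto z^{\ell_{k,\kappa}(v')}$. Merge the terms whose exponents have constant difference on $V$, drop zero terms, and clear denominators. We obtain
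\[
r(z)\,z^{b_i(v')}=\sum_g r_g(z)\,z^{\mu_g(v')}\qquad\text{for all }v'\in V,
\]
where $r$ and the $r_g$ are nonzero polynomials, and each $\mu_g$ is some $\ell_{k,\kappa}$. Along the sequence of Lemma~\ref{lem:groups}(1), the exponents $\mu_g$ move arbitrarily far apart. The support of the left-hand side has fixed width. So there is exactly one term, and $b_i-\mu_g$ is constant on $V$.

\smallskip\noindent{\em Step 2: locating $I$.}
Return to the given $u$. For a sector $\gamma$ of $v$, let $o_\gamma(v')$ be the start of $x$ minus the start of $\gamma$ in $F(m(u,v'))$. By Step~1, $o_\gamma$ is a constant plus a difference. It is constant on $V$ for at most one sector, since two sectors are never at constant distance.

Fix a test $t\in V$. Call a $P$-defect of $x$ {\em good\/} if, in $F(m(u,t))$, it lies in a sector and is more than $P+2L$ positions away from both ends of that sector and from both ends of $x$. The number of other $P$-defects is bounded in terms of $P$, $L$ and $d$. We take $C$ larger than this bound.

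Let $j$ be a good defect, lying in the sector $\gamma$. Suppose that $o_\gamma$ is not constant. Then some test $t'$ gives $\delta=o_\gamma(t')-o_\gamma(t)$ with $0<|\delta|\le2L$. The outputs for $t$ and $t'$ match the same two strings $x$ and $\gamma$ against each other, at offsets that differ by $\delta$. Hence $x_y=x_{y+\delta}$ for all $y\in[j-P,j]$. Since $\delta$ divides $P$, we get $x_j=x_{j-P}$, a contradiction.

So all good defects lie in the one sector $\gamma$ for which $o_\gamma$ is constant. One of the first $C$ defects of $x$ is good, and so is one of the last $C$. Thus $I$ lies in $\gamma$ for the test $t$. As $o_\gamma$ is constant, $I$ lies at the same place in $\gamma$ for every member of $V$.
\qed

From now on a {\em defect\/} is a $P$-defect. Let $E$ bound the total length of the fixed pieces of any part. If a piece of a subtree has at least $2(C+E)$ defects, its {\em core\/} is the interval from its $(C+E)$-th to its $(C+E)$-th last defect. The {\em cores of a node\/} are the cores of the pieces of the subtree at that node. A core lies inside the interval $I$ of its piece, so Lemma~\ref{lem:pin} applies to it.

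\begin{corollary}[Disjoint Cores]\label{cor:disjoint}
Cores of the pieces of two disjoint subtrees are disjoint.
\end{corollary}
\Proof
Let the subtrees be $u$ and $u'$, and let $I$ and $I'$ be the intervals of Lemma~\ref{lem:pin} for the two pieces. Then $I$ lies in a piece of $u$, while $I'$ avoids the variable pieces of $u$. So $|I\cap I'|\le E$. If the cores shared a position, then $I\cap I'$ would contain that position and the next $E$.
\qed

\section{Expressiveness}

We now construct a transducer for $F$. We first recode the output so that all stretches of period $P$ look alike.

\subsection{Coding the Output}

Let $0$ be a new letter. Obtain $H(w)$ from $F(w)$ by replacing the letter at each position $j>P$ by $0$ if it equals the letter of $F(w)$ at position $j-P$. The nonzero letters of $H(w)$ are called {\em tokens\/}. Every defect of a piece is a token, so cores begin and end with tokens. A sequential transducer that remembers its last $P$ output letters recovers $F(w)$ from $H(w)$. It therefore suffices to show that $H$ is MSO-definable.

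We refine the groups into finitely many {\em kinds\/}. The kind of a part records its group and the following data for each of its pieces and each signal of the complement: the first $P$ and the last $P$ letters (the whole piece if it is shorter), and whether the piece has a defect. The context $\Box$ forms a kind of its own. We fix one {\em representative\/} of each kind. Since the code of a letter depends only on that letter and the $P$ letters before it, we have:
\begin{itemize}
\item[(K1)] The code of a piece in $H(c[s])$ depends only on the piece, its index, and the kinds of $c$ and $s$.
\item[(K2)] Whether this code contains a token depends only on the index and the two kinds.
\end{itemize}

\subsection{Blocks and Updates}

Let $N$ be a set of nodes of a tree $w$. We partition $H(w)$ into intervals, called the {\em blocks\/} of $(w,N)$. Take the cores of all nodes in $N$, and repeatedly merge intervals that overlap. The resulting intervals are the {\em solid\/} blocks. Every token outside them is a block, called a {\em loose token\/}. Every maximal run of zeros outside them is a block, called a {\em gap\/}. A maximal run of zeros that meets a core lies inside it, so this is indeed a partition.

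For a tree $s$ and a representative context $t$, consider the blocks of $t[s]$ with respect to the set of all nodes of $s$. Their number is bounded. Indeed, the pieces of $t$ have bounded length, and each piece of $s$ has at most $2(C+E)+P$ tokens outside its core. So only boundedly many tokens lie outside the at most $d$ cores of the root of $s$. Every block other than a gap contains a token, and no two gaps are adjacent.

List these blocks from left to right, and pad the list with empty strings to a fixed length $K$. We obtain the {\em summary\/} $y(s,t)=(y_1(s,t),\ldots,y_K(s,t))$. By construction,
\begin{equation}\label{eq:out}
H(s)=y_1(s,\Box)\cdots y_K(s,\Box).
\end{equation}
Let $G$ be the free group on $\Gamma\cup\{0\}$, and write $\nz$ for the inverse of $0$.

\begin{lemma}[Bounded Updates]\label{lem:update}
For every tree $s=a(s_1,\ldots,s_r)$ and every representative context $t$, there are representative contexts $t_1,\ldots,t_r$ with the following property. Each $y_k(s,t)$ equals, in $G$, a product of boundedly many factors, each of which is a letter of $\Gamma\cup\{0,\nz\}$ or an entry of some $y(s_j,t_j)$. Each such entry is used at most once in these $K$ products together.
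\end{lemma}
\Proof
Let $s_j^0$ be the representative of the kind of $s_j$. For $0\le j\le r$, put
\[
w_j=t[a(s_1^0,\ldots,s_j^0,s_{j+1},\ldots,s_r)],
\]
and let $N_j$ be the set of nodes of $s_{j+1},\ldots,s_r$. Let $c_j$ be the context of $s_j$ in $w_{j-1}$, and let $t_j$ be the representative of its kind. We prove the following statements about $(w_j,N_j)$ by downward induction on $j$.
\begin{enumerate}
\item Its solid blocks are, as strings and with multiplicity, the solid blocks of the summaries $y(s_l,t_l)$ for $l>j$.
\item It has boundedly many loose tokens.
\item The length of each of its gaps is a bounded integer plus a sum of lengths of gaps of these summaries. No gap is used twice.
\end{enumerate}

For $j=r$ the statements hold because there are only finitely many trees $w_r$. For the step from $j$ to $j-1$, we compare
\[
w_{j-1}=c_j[s_j]\qquad\text{with}\qquad t_j[s_j]\qquad\text{and}\qquad w_j=c_j[s_j^0].
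\]
By (K1), the pieces of $s_j$ and the sectors of $c_j$ have the same codes in $w_{j-1}$ as in $t_j[s_j]$. By Lemma~\ref{lem:pin}, applied to the part $c_j$, the cores of the nodes of $s_j$ lie at the same places in these sectors.

In the same way, the pieces of $c_j$ and the sectors of $s_j$ have the same codes in $w_{j-1}$ as in $w_j$. By Lemma~\ref{lem:pin}, applied to the part $s_j$, the cores of the nodes in $N_j$ lie at the same places in these sectors. The two families of cores are disjoint by Corollary~\ref{cor:disjoint}. This proves (1).

A loose token of $w_{j-1}$ lies in a piece of $s_j$ or in a piece of $c_j$. It corresponds to a loose token of $y(s_j,t_j)$ in the first case, and to a loose token of $w_j$ in the second. This proves (2).

Let $R$ be a gap of $w_{j-1}$. Let $R'$ consist of its positions in pieces of $s_j$, and $R''$ of its positions in pieces of $c_j$. By (K2), two positions in pieces of $s_j$ are separated by a token in $H(w_{j-1})$ iff they are so separated in $H(t_j[s_j])$. So if $R'$ is nonempty, there is a gap of $y(s_j,t_j)$ that consists of $R'$ and positions in pieces of $t_j$. Its length is $|R'|$ plus a bounded number. Likewise, if $R''$ is nonempty, there is a gap of $w_j$ that consists of $R''$ and boundedly many positions in pieces of $s_j^0$. Distinct gaps $R$ lead to distinct gaps in both cases. This proves (3).

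Finally, $w_0=t[s]$. The summary $y(s,t)$ arises from the blocks of $(w_0,N_0)$ by adding the cores of the root of $s$. These cores begin and end with tokens, so they split no gap, and they absorb every solid block that they meet. Hence each $y_k(s,t)$ is a concatenation of consecutive blocks of $(w_0,N_0)$. The lemma follows from (1)--(3).
\qed

\subsection{Finite Control}

An {\em update\/} for the symbol $a$ specifies, for every representative context $t$, contexts $t_1,\ldots,t_r$ and $K$ formal products as in Lemma~\ref{lem:update}. Finitely many updates suffice for all trees. However, which one is correct at a node may depend on the subtree in an arbitrary way. We now show that a finite automaton can choose updates that give the right output, even though the intermediate values may differ from the true summaries.

\begin{lemma}[Finite Control]\label{lem:control}
There is a finite-copying transducer $M$ with output alphabet $\Gamma\cup\{0,\nz\}$ such that $M(s)=H(s)$ in $G$ for every tree $s$.
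\end{lemma}
\Proof
Fix an injective homomorphism $\varphi:G\to SL_2(\mathbb Z)$. For a tree $s$, let $\rho(s)$ be the function $c\mapsto\varphi(H(c[s]))$. By (K1), $H$ has a protocol whose signals are the kinds. Expanding the matrix product shows that each entry of $\varphi(H(c[s]))$ is a sum of boundedly many terms $f(s)g(c)$. So the functions $\rho(s)$ span a finite-dimensional complex vector space.

A linear relation among vectors $\rho(s)$ remains true when all the trees are placed in a common context. Hence $\rho(a(s_1,\ldots,s_r))$ is a multilinear function of $\rho(s_1),\ldots,\rho(s_r)$, as in \cite{BL83}. Also, $\varphi(H(s))=\rho(s)(\Box)$ is linear in $\rho(s)$. Put
\[
\zeta(s)=\bigl(\rho(s),\ (\varphi(y_k(s,t)))_{k,t}\bigr),
\]
a point of a fixed affine space over $\mathbb C$. An update $\upsilon$ for $a$ defines a polynomial map $\Phi_\upsilon$. It applies the multilinear map of $a$ to the first components, and evaluates the products of $\upsilon$ on the matrices. By Lemma~\ref{lem:update}, for all $s_1,\ldots,s_r$ there is an update $\upsilon$ with
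\[
\zeta(a(s_1,\ldots,s_r))=\Phi_\upsilon(\zeta(s_1),\ldots,\zeta(s_r)).
\]

Let $Z$ be the Zariski closure of $\zeta(\T)$, and let $Z_1,\ldots,Z_n$ be its irreducible components. The points of $\zeta(\T)$ in $Z_i$ are dense in $Z_i$. Fix $a$ and indices $i_1,\ldots,i_r$. The finitely many closed sets $\Phi_\upsilon^{-1}(Z_i)$ cover a dense subset of $Z_{i_1}\times\cdots\times Z_{i_r}$, and so they cover all of it. This product is irreducible, so one of them contains it. Choose such a pair $(\upsilon,i)$.

The look-ahead automaton of $M$ has the transition $a(i_1,\ldots,i_r)\to i$. The states of $M$ are the pairs $(k,t)$, and at this transition their rules are the products of $\upsilon$. The output of $M$ is the concatenation of the calls $(1,\Box),\ldots,(K,\Box)$. All calls on a node have the same second component, and none occurs twice. So $M$ is finite-copying.

Let $x_{k,t}(s)$ be the value of the state $(k,t)$ on $s$, and let $i$ be the look-ahead state of $s$. By induction on $s$, the point $(\rho(s),(\varphi(x_{k,t}(s)))_{k,t})$ lies in $Z_i$. Equation~(\ref{eq:out}) says that the product of the $K$ matrices indexed by $\Box$ equals $\rho(s)(\Box)$. This is a polynomial identity on $\zeta(\T)$, so it holds on $Z$. Hence $\varphi(M(s))=\varphi(H(s))$.
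\qed

\subsection{Removing Subtraction}

A {\em stretch\/} of $M(s)$ is a maximal nonempty factor over $\{0,\nz\}$. Its {\em weight\/} is the number of letters $0$ minus the number of letters $\nz$. The letters of $\Gamma$ in $M(s)$ cannot cancel, and $H(s)$ contains no inverses. So every stretch has a nonnegative weight $n$, and $H(s)$ is obtained by replacing each stretch by $0^n$.

\begin{lemma}[Removing Subtraction]\label{lem:positive}
$H$ is MSO-definable.
\end{lemma}
\Proof
Identify a stretch by its first letter, which is given by a node and a bounded index. Given a tree and a stretch, annotate each node $\nu$ with two items. The first is the bounded net weight $\omega(\nu)$ that $\nu$ contributes to the stretch. The second is a flag that says whether the subtree at $\nu$ produces {\em none\/}, {\em some\/} (but not all), or {\em all\/} of the letters of the stretch.

These annotations are MSO-definable. So the correctly annotated trees with a marked stretch are recognized by a bottom-up automaton. We may assume that it is deterministic, that each state occurs in an accepting run, and that the state at a node determines its flag.

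For a state $q$, let $\pi(q)$ be the least total weight of an annotated subtree that reaches $q$. The minimum exists, since one fixed context completes all these subtrees to accepted trees, whose weights are nonnegative. If $q$ has flag {\em none\/}, then $\pi(q)=0$. If it has flag {\em all\/}, then $\pi(q)\ge0$.

Let $q_\nu$ be the state at $\nu$, and let $\lambda$ be the lowest node with flag {\em all\/}. For a node $\nu$ in the subtree at $\lambda$, put
\[
\omega'(\nu)=\omega(\nu)+\sum_{\nu'\text{ child of }\nu}\pi(q_{\nu'})-\pi(q_\nu),
\]
and add $\pi(q_\lambda)$ to $\omega'(\lambda)$. Put $\omega'(\nu)=0$ at all other nodes. The numbers $\omega'(\nu)$ are bounded, and they are nonnegative by the minimality of $\pi$. They are MSO-definable from the stretch and the node. Their sum telescopes to the weight of the stretch.

If $\omega'(\nu)\ne0$, then either $\nu$ itself produces a letter of the stretch, or $\nu$ or one of its children has flag {\em some\/}. The letters produced by a subtree form at most $K$ intervals of $M(s)$, so a given node has flag {\em some\/} for at most $2K$ stretches. Hence each node has $\omega'(\nu)\ne0$ for only boundedly many stretches.

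An MSO transduction can therefore create $\omega'(\nu)$ zeros at each node $\nu$ for each stretch, using boundedly many copies of $\nu$. It puts these zeros in place of their stretch, ordered by the preorder of their nodes, and it keeps the letters of $\Gamma$. The result is $H(s)$.
\qed

\subsection{MSO Equivalence}

Composing $H$ with the sequential decoder of Section~4.1 shows that $F$ is MSO-definable. Together with Proposition~\ref{prop:easy}, this proves the main result.

\begin{theorem}[Myhill--Nerode Theorem for Tree-to-String Transductions]\label{thm:main}
A function $F:\T\to\Gamma^*$ has a protocol iff it is MSO-definable, that is, iff it is computed by a streaming tree-to-string transducer.
\end{theorem}

For words, the MSO-definable functions are those of two-way transducers \cite{EH01} and of copyless streaming string transducers \cite{AC10}. They are known as the regular functions.

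\begin{corollary}[Regular String Functions]
A function $F:\Sigma^*\to\Gamma^*$ is regular iff there are a number $d$ and maps $\sigma,\tau$ with finite range such that, for all words $u$ and $v$,
\[
F(uv)=\beta_0\,\alpha_1\,\beta_1\cdots\alpha_d\,\beta_d,
\]
where each $\alpha_i$ depends only on $u$ and $\tau(v)$, and each $\beta_i$ depends only on $v$ and $\sigma(u)$.
\end{corollary}

\section{Discussion}

Theorem~\ref{thm:main} shows that the memory discipline of a streaming transducer, finitely many bits and finitely many unread chunks, already forces MSO-definability. Finite-state control and local update rules can be derived from it.

\mypar{Earlier characterizations}
Sequential and rational word functions have machine-independent descriptions due to Choffrut \cite{Cho77} and to Reutenauer and Sch\"utzenberger \cite{RS91}. These rely on the output being produced from left to right. Boja\'nczyk \cite{Boj14} covers all regular word functions, but with origins given as part of the function. Origins are exactly a coherent answer, at all cuts at once, to the question of who supplies each letter. Sections~3 and~4 are needed because a protocol gives no such answer.

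Boja\'nczyk and Nguy\~{\^e}n \cite{BN23} characterize regular functions through functors on semigroups, where coherence is built into the algebraic structure. The closest work is \cite{YBLS26}, to which the protocol viewpoint is due. Our definition and proof do not depend on results from it.

\mypar{Techniques}
The equivalence $\approx$ adapts the congruence of \cite{RS91}, with edit distance in place of prefix distance. The use of polynomials and linear algebra for equations between words follows Saarela \cite{Saa15}. Filiot, Jecker, L\"oding and Winter \cite{FJLW23} compare two given streaming transducers by disregarding stretches of small period, and our defects serve a similar purpose.

Algebraic geometry was applied to tree-to-string transducers by Seidl, Maneth and Kemper \cite{SMK18}. Using irreducible components as the states of an automaton is an idea of Bell and Smertnig \cite{BS23}. The last step is the familiar reweighting of an automaton by a potential.

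\mypar{Tree outputs}
Streaming tree transducers can also produce nested words together with their nesting edges. The natural protocol for this setting requires matching tags to be supplied by the same side. Theorem~\ref{thm:main} shows that the stream of tags is then MSO-definable. It does not show that the nesting edges are, since our construction may generate a periodic run of opening tags at nodes unrelated to those that generate the closing tags. We leave this extension open.

\mypar{Effectiveness}
A protocol is an infinite object, so the theorem is a characterization and not an algorithm. It would be useful to know for which finitely presented protocols the constants $P$ and $K$, and hence the transducer, can be computed.

\end{document}
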